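# Cube-root growth of the simplicity and non-filling index functions of a free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Kapovich proved that the primitivity, simplicity and non-filling index functions of a free group are at least $c\log n/\log\log n$. We raise this bound to $c(n/\log n)^{1/3}$. We also show that the last two functions are $O(n^{1/3})$, so that their growth exponent is exactly $1/3$. For a random word of length $n$, all three indexes have order exactly $(n/\log n)^{1/3}$. The worst-case bounds carry over to non-filling lifts of closed geodesics on hyperbolic surfaces.

## 1. Introduction

Let $(\Sigma,\rho)$ be a compact connected orientable hyperbolic surface, possibly with geodesic boundary. By a theorem of Scott [Sc], each primitive closed geodesic has a simple closed lift to some finite cover. For geodesics of length at most $L$, degree $O(L)$ suffices (Patel [Pa]), and linear degree is sometimes necessary (Gaster [Ga]).

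Much less is known if the lift is only required to be *non-filling*, meaning that some complementary region is neither a disc nor a peripheral annulus. Simple curves count as non-filling. Let $f^{fill}_{\Sigma,\rho}(L)$ be the least $d$ such that every primitive closed geodesic of length at most $L$ has a closed non-filling lift to a cover of degree at most $d$.

Gupta and Kapovich [GK] introduced this function together with its analogues for the free group $F_N=F(a_1,\dots,a_N)$, $N\ge2$. A nontrivial element of a free group is *primitive* if it is part of a basis, and *simple* if it lies in a proper free factor. It is *non-filling* if it lies in a vertex group of a nontrivial one-edge splitting over a trivial or maximal cyclic subgroup. For $1\ne g\in F_N$, the indexes
$$d_{fill}(g)\le d_{simp}(g)\le d_{prim}(g)$$
are the least indexes of subgroups containing $g$ as a non-filling, simple or primitive element, respectively. Their maxima over the root-free elements of length at most $n$ are denoted $f_{fill}(n)\le f_{simp}(n)\le f_{prim}(n)$.

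The main theorem of [GK] states that $f_{fill}(n)\ge c\log n/\log\log n$. The upper bound given there for all three functions is $n$. Kapovich and Simon [KS] later studied the words $a^nb^n$, and recorded the growth of $f_{simp}$ and $f^{fill}_{\Sigma,\rho}$ as unknown.

For $f_{prim}$ alone, Bou-Rabee's appendix to [GK] converts short laws of symmetric groups into lower bounds. The laws of Kozma and Thom [KT] give $\exp(c(\log n/\log\log n)^{1/4})$, and those of Xu and Regan [XR] give $\exp(c\sqrt{\log n})$. The laws that [KT] derives from Babai's conjecture give $n^{c/\log\log n}$. Each of these bounds is $n^{o(1)}$.

Our first theorem gives a polynomial lower bound for all three functions and identifies the exponent of two of them.

**Theorem 1.1.** *Let $N\ge2$. There are $c,C>0$ such that for all large $n$,*
$$c\left(\frac n{\log n}\right)^{1/3}\le f_{fill}(n)\le f_{simp}(n)\le Cn^{1/3}.$$
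*In particular, $f_{prim}(n)\ge c(n/\log n)^{1/3}$.*

For a random reduced word $w_n$ of length $n$, it is shown in [GK] that with high probability $d_{simp}(w_n)\ge c\log^{1/3}n$ and $d_{fill}(w_n)\ge c\log^{1/5}n$. That paper asks for the true behavior of these indexes, and in particular whether they are sublinear. We determine it up to constants.

**Theorem 1.2.** *Let $N\ge2$, and let $w_n\in F_N$ be a uniformly random reduced word of length $n$. There are $c,C>0$ such that, with probability tending to $1$,*
$$c\left(\frac n{\log n}\right)^{1/3}\le d_{fill}(w_n)\le d_{simp}(w_n)\le d_{prim}(w_n)\le C\left(\frac n{\log n}\right)^{1/3}.$$

For surfaces with nonempty boundary, [GK] gives $f^{fill}_{\Sigma,\rho}(L)\ge c\log L/\log\log L$. The next result also includes closed surfaces.

**Theorem 1.3.** *For every $(\Sigma,\rho)$ as above there are $c,C>0$ such that for all large $L$,*
$$c\left(\frac L{\log L}\right)^{1/3}\le f^{fill}_{\Sigma,\rho}(L)\le CL^{1/3}.$$

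We expect all three index functions to have order $(n/\log n)^{1/3}$, and we fall short of this in two respects. A factor $(\log n)^{1/3}$ remains in Theorem 1.1. Also, our upper bound for $d_{prim}$ holds only for random words. By Bou-Rabee's argument, even $f_{prim}(n)=o(n)$ would give a superlinear lower bound for the length of laws of symmetric groups, a problem left open in [BMM].

Several ideas come from earlier work. The lower bound combines the random construction of universal traversal sequences by Aleliunas, Karp, Lipton, Lovász and Rackoff [AKLLR] with a version, for covers, of the filling criterion of Cashen and Manning [CM]. The last step of Section 4 hides an edge in a double cover by solving linear equations. This device is due to Borodin, Ruzzo and Tompa [BRT], and by itself it gives $O(\sqrt n)$. The exponent $1/3$ comes from the tower of covers that we build before applying it.

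## 2. Preliminaries

Constants may depend on $N$. We put $q=2N-1$.

### 2.1. Covers and edge-paths

A *cover* is a finite connected covering graph of the rose $R_N$, with edges labeled by the generators. Pointed covers of degree $d$ correspond to subgroups of index $d$. There are at most $d\,(d!)^N$ pointed covers of degree at most $d$. Edge-paths are not assumed to be reduced.

**Lemma 2.1.** *Suppose that a closed path $\gamma$ in a cover of degree $d$ represents $w\neq1$. If $\gamma$ misses an edge, then $d_{simp}(w)\le d$. If $\gamma$ crosses some edge exactly once, then $d_{prim}(w)\le d$.*

*Proof.* All vertex degrees are even, so no edge separates the cover. Choose a maximal tree avoiding the given edge, and write $\gamma$ in the dual basis. The generator corresponding to that edge occurs zero times or once, respectively. ∎

### 2.2. Filling elements

For the rose, the next statement is the criterion of [CM] used in [GK]. We apply it directly in the cover, without passing to a basis of the subgroup.

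**Proposition 2.2.** *Let $\gamma$ be a cyclically reduced closed path in a cover $\Gamma$. If $\gamma$ contains every reduced path of length $3$ in $\Gamma$, then the element $w$ it represents is filling in $H=\pi_1(\Gamma)$.*

*Proof.* Suppose that $w$ fixes a vertex of the Bass–Serre tree $\mathcal S$ of a nontrivial one-edge splitting of $H$ over a trivial or cyclic group $E$. Let $\eta$ be an edge of $\mathcal S$ with stabilizer $E$. Choose $h\in H$ that is hyperbolic on $\mathcal S$, with axis through $\eta$.

Let $T$ be the universal cover of $\Gamma$. If $E\ne1$, let $L\subset T$ be the axis of $E$. No nontrivial power of $h$ lies in $E$, so the ends $h^{\pm\infty}$ of $T$ are not ends of $L$. If $E=1$, let $L$ be any line with this last property.

Choose an equivariant map $f:VT\to V\mathcal S$, and color each $x\in VT$ by the side of $\eta$ containing $f(x)$. Since $T/H$ is finite, the edges of $T$ with differently colored endpoints form finitely many $E$-orbits. They therefore lie within bounded distance of $L$. So every end $\xi\notin\partial L$ has an eventual color $\chi(\xi)$, and $\chi(h^{+\infty})\ne\chi(h^{-\infty})$.

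Let $g$ be an $H$-conjugate of $w$ whose ends are not in $\partial L$, and let $s\in V\mathcal S$ be fixed by $g$. If $\eta$ separates $g^jf(x)$ from $s$, then $g^{-j}\eta\subset[s,f(x)]$. If this happened for infinitely many $j$, a nontrivial power of $g$ would lie in $E$, and the axis of $g$ would be $L$. Hence $\chi(g^{+\infty})=\chi(g^{-\infty})$.

For an edge $e\not\subset L$ oriented away from $L$, let $\partial_e$ be the set of ends beyond $e$. Consider two distinct such edges $e,e'$ whose initial vertices coincide or are adjacent on $L$. They lie on a reduced path of length at most $3$, and hence on the axis of a conjugate of $w$. Thus some end in $\partial_e$ has the same color as some end in $\partial_{e'}$.

The function $\chi$ is constant on $\partial_e$ when $e$ is far from $L$. By the preceding paragraph and induction towards $L$, it is constant on every $\partial_e$. Moving along $L$, we conclude that $\chi$ is constant, a contradiction. ∎

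### 2.3. Random reduced words

Let $S(n)$ be the set of reduced words of length $n$. A *random word* of length $n$ is a uniform element of $S(n)$. Its letters form a stationary, irreducible, aperiodic Markov chain. We use the following fact repeatedly.

**(R)** Condition on any letters outside a fixed interval of length $m$. Then every event concerning the subword in that interval has at most twice its probability in $S(m)$.

Indeed, conditioning on all outside letters forbids at most one first letter and one last letter. This leaves at least half of $S(m)$.

The next estimate is the standard one underlying [AKLLR].

**Lemma 2.3.** *Consider an irreducible doubly stochastic Markov chain with at most $M$ states, whose nonzero transition probabilities are at least $1/D$, where $M,D\in\mathbb N$. From any starting state, the probability of avoiding a given state for $t$ steps is at most $2^{-\lfloor t/(2DM^2)\rfloor}$.*

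*Proof.* The stationary distribution is uniform, so mean return times are at most $M$. Hence, if $x\to x'$ is a possible transition, the mean hitting time of $x$ from $x'$ is at most $DM$. Summing along a directed path shows that all mean hitting times are at most $DM^2$. Now apply Markov's inequality to successive periods of length $2DM^2$. ∎

## 3. A lower bound for the non-filling index

**Theorem 3.1.** *There is $c>0$ such that, for large $n$, a random word $w_n$ satisfies $d_{fill}(w_n)>c(n/\log n)^{1/3}$ with probability at least $1-e^{-n^{1/3}}$.*

*Proof.* Put $d=\lfloor c(n/\log n)^{1/3}\rfloor$. Obtain $u$ from $w_n$ by deleting $\lfloor n/4\rfloor$ letters at each end. Except with probability at most $q^{-\lfloor n/4\rfloor}$, the word $u$ is a subword of the cyclic reduction of $w_n$.

Fix a pointed cover of degree at most $d$, and read $u$ from its base vertex. The last three edges traversed form a Markov chain on the reduced paths of length $3$. There are at most $M=2Nq^2d$ states. Each has $q$ equally likely successors and $q$ predecessors, so the chain is doubly stochastic. It is irreducible because any two oriented edges of a cover can be joined by a reduced path [GK, §5].

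By Lemma 2.3, the probability that $u$ misses some reduced path of length $3$ in some such pointed cover is at most
$$d\,(d!)^N M\,2^{-\lfloor (n/2-3)/(2qM^2)\rfloor}\le \exp\left(C_1d\log n-c_1n/d^2\right).$$
For small $c$ this is at most $e^{-2n^{1/3}}$.

Outside these two events, Proposition 2.2 applies to every closed lift of the cyclic reduction of $w_n$ to a cover of degree at most $d$. Since $d_{fill}$ is invariant under conjugation, $d_{fill}(w_n)>d$. ∎

If $w=v^j$, then $|v|\le|w|$ and $d_{fill}(v)\ge d_{fill}(w)$. So Theorem 3.1 gives the lower bounds in both Theorem 1.1 and Theorem 1.2.

## 4. Double covers and an upper bound for the simplicity index

Fix a closed path of length $n\ge1$ in $R_N$. A *marked cover* is a cover $\Gamma$ together with a closed lift $\gamma$ of this path. We will construct marked covers of degree $k$ in which $\gamma$ travels between two sets of edges only $O(n/k^2)$ times.

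### 4.1. Alternations and doubling

For disjoint sets $X,Y$ of unoriented edges, list cyclically the crossings of $X\cup Y$ by $\gamma$. Let $\tau(X,Y)$ be the number of times an $X$-crossing is followed by a $Y$-crossing in this list. The function $\tau$ is symmetric, and monotone in each argument.

If $\gamma$ crosses $X$, deleting its $X$-crossings leaves subpaths, possibly trivial, which we call *$X$-gaps*. Then $\tau(X,Y)$ is the number of $X$-gaps that cross $Y$.

**Lemma 4.1.** *If $X\subset X'$, $Y\subset Y'$ and $X'\cap Y'=\emptyset$, then*
$$\tau(X,Y')+\tau(X',Y)\le\tau(X,Y)+\tau(X',Y').$$

*Proof.* We may assume that $M=\tau(X',Y')>0$. The crossings of $X'\cup Y'$ split into $M$ pairs, each consisting of a block of $X'$-crossings followed by a block of $Y'$-crossings. Exactly $\tau(X,Y')$ pairs contain an $X$-crossing, and exactly $\tau(X',Y)$ contain a $Y$-crossing. So at least $\tau(X,Y')+\tau(X',Y)-M$ pairs contain both. Each of these contributes to $\tau(X,Y)$. ∎

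Call $(X,Y)$ *admissible* if $X\cap Y=\emptyset$ and $\Gamma$ remains connected after removing the open edges of $X\cup Y$.

Suppose that $|Y|\ge2$ and $\Gamma-Y$ is connected. Extend each function $\phi:Y\to\mathbb F_2$ by zero to all edges, and additively to paths. If $\phi\ne0$ and $\phi(\gamma)=0$, form the double cover with vertex set $V\Gamma\times\mathbb F_2$ in which crossing an edge $e$ changes the sheet by $\phi(e)$. It is connected, and a lift of $\gamma$ makes it a marked cover.

We call this *doubling along $Y$*. A *random doubling* uses a uniformly chosen such $\phi$. For $X$ disjoint from $Y$, let $X_0,X_1$ be its copies in the two sheets. If $(X,Y)$ is admissible, then so is $(X_0,X_1)$.

**Lemma 4.2.** *Let $m=|Y|$ and $\theta=(1-2^{1-m})^{-1}$. Let $X$ and $Z$ be disjoint from $Y$.*

1. *For a random doubling along $Y$, we have $\mathbb E\,\tau(X_0,X_1)\le\frac\theta4\,\tau(X,Y)$.*
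2. *For every doubling along $Y$ and $i\in\{0,1\}$, we have $\tau(Z_i,X_{1-i})\le\tau(X,Y)$.*

*Proof.* Both claims are trivial when the left side vanishes, so we may assume that the gaps used below are defined.

(1) The number of $X$-gaps $p$ with $\phi(p)=1$ is $2\tau(X_0,X_1)$. Only the $\tau(X,Y)$ gaps crossing $Y$ can contribute. The function $\phi$ is uniform among the nonzero vectors of a space of dimension at least $m-1$. So each of these gaps contributes with probability at most $\theta/2$.

(2) An $X_{1-i}$-gap crossing $Z_i$ changes sheets. It therefore contains the lift of an $X$-gap crossing $Y$. ∎

### 4.2. The tower

Each doubling divides the number of alternations by almost $4$. To keep the product of the losses $\theta$ bounded, we gradually enlarge the two sets.

**Proposition 4.3.** *There is an absolute constant $K$ such that, for each $t\ge4$, some marked cover of degree $2^t$ has an admissible pair with $|X|=|Y|=t$ and $\tau(X,Y)\le Kn/4^t$.*

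*Proof.* We prove this by induction with a constant $K_t$, and show that $K_t$ is bounded.

Repeated doubling along the complement of a maximal tree gives marked covers of every degree $2^t$. In such a cover, the complement of a maximal tree has at least $2^t+1$ edges. Thus $K_t=4^7$ works for $4\le t\le7$.

Let $t\ge8$ and $m=\lfloor t/2\rfloor$, and start with the cover and the pair $(X,Y)$ provided for $m$. Since $2^m+1-m\ge t$, there is $Z\supset X$ with $|Z|=t$ and $(Z,Y)$ admissible.

A *move* consists of a random doubling along $Y$, followed by the replacement
$$(X,Z,Y)\longmapsto(X_i,Z_i,X_{1-i}),$$
where $i$ is chosen by a fair coin. A move preserves the three cardinalities, the inclusion $X\subset Z$, and the admissibility of $(Z,Y)$.

Let $x_j$ and $z_j$ be the expectations of $\tau(X,Y)$ and $\tau(Z,Y)$ after $j$ moves. Then
$$x_{j+1}\le\frac\theta4x_j,\qquad z_1\le x_0,\qquad z_{j+1}\le\frac\theta8(x_j+z_j).$$
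The first two inequalities follow from Lemma 4.2. For the third, Lemma 4.1 gives
$$\tau(Z_0,X_1)+\tau(X_0,Z_1)\le\tau(X_0,X_1)+\tau(Z_0,Z_1),$$
and we apply Lemma 4.2(1) to both terms on the right. It follows by induction that
$$z_j\le(\theta/4)^j(1+6\cdot2^{-j})\,x_0\qquad(j\ge1).$$

After $t-m-1$ moves, make one more random doubling and keep the pair $(Z_0,Z_1)$. The degree is now $2^t$, and
$$\mathbb E\,\tau(Z_0,Z_1)\le(\theta/4)^{t-m}(1+12\cdot2^{m-t})\,K_m\,n/4^m .$$
So we may take $K_t=K_m\left(1+O(t2^{-t/2})\right)$. Since $\sum_t t2^{-t/2}$ converges, $K_t$ is bounded. ∎

**Theorem 4.4.** *There is an absolute constant $C$ such that every closed path of length $n\ge1$ in $R_N$ has a closed lift that misses an edge in some cover of degree at most $Cn^{1/3}$.*

*Proof.* Let $t\ge4$ be least with $8^t>2Kn$. The pair given by Proposition 4.3 satisfies $\tau(X,Y)<2^{t-1}$. Choose $Z\supset X$ with $(Z,Y)$ admissible and $|Z|\ge2^{t-1}$, and double along $Y$. The pair $(X_1,Z_0)$ is admissible, and Lemma 4.2(2) gives
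$$\tau(X_1,Z_0)<|Z_0|.$$

If the lifted path misses $X_1$, we are done. Otherwise, require $\phi:Z_0\to\mathbb F_2$ to vanish on every $X_1$-gap. This imposes fewer than $|Z_0|$ homogeneous linear conditions, so there is a nonzero solution. That solution also vanishes on the whole path.

In the corresponding double cover, all crossings of lifts of $X_1$ take place in one sheet. The copy of $X_1$ in the other sheet is missed. The degree is $2^{t+2}=O(n^{1/3})$. ∎

By Lemma 2.1, $d_{simp}(w)\le C|w|^{1/3}$ for every $w\ne1$. This completes the proof of Theorem 1.1.

## 5. Bounding above the primitivity index for random elements

We use a family of $e^{\Omega(k\log k)}$ covers, each consisting of an expander on $k$ vertices with a long handle attached. As the random word is read, we discard covers in which the path might reach the middle of the handle. This costs a constant fraction of the family about once every $k^2$ letters. Some covers therefore survive for a time of order $k^3\log k$.

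Put $a=a_1$ and $b=a_2$. Let $D$ be a large constant, to be fixed in Proposition 5.4. For large $n$, choose a prime $p\equiv3\pmod4$ such that $k=p+1$ satisfies
$$D(n/\log n)^{1/3}\le k\le2D(n/\log n)^{1/3}.$$
All statements in this section are for sufficiently large $n$.

### 5.1. Many almost independent covers

Let $\Omega=\mathbb P^1(\mathbb F_p)$. The involution $\beta(x)=-1/x$ of $\Omega$ consists of $2m$ transpositions, where $m=k/4$. Each perfect matching of these transpositions gives a permutation $\pi$ with $\pi^2=\beta$: replace every matched pair $(x\,x')(y\,y')$ by the cycle $(x\,y\,x'\,y')$.

There are at least $m!$ matchings. At most $2^mm^{m/2}$ of them share $m/2$ or more pairs with a given one. A greedy choice therefore gives a set $\mathcal K$ of square roots of $\beta$, with $|\mathcal K|\ge k^{k/10}$, any two of which agree on at most $k/2$ points.

For $\pi\in\mathcal K$, let $B_\pi$ be the cover with vertex set $\Omega$ in which $a$ acts by $x\mapsto x+\frac12$, $b$ acts by $\pi$, and the other generators act trivially. Write $x\cdot_\pi u$ for the endpoint of the path in $B_\pi$ from $x$ with label $u$.

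In every $B_\pi$, the elements $a^2$ and $b^2$ act as the standard generators $x\mapsto x+1$ and $x\mapsto-1/x$ of $\mathrm{PSL}_2(\mathbb F_p)$. We use the following consequence of Selberg's theorem [Lu, §4.4]. There is an absolute $\kappa>0$ such that, in any unitary representation of $\mathrm{PSL}_2(\mathbb F_p)$, every vector $f$ orthogonal to the invariant vectors is moved a distance at least $\kappa\|f\|$ by one of these two generators.

**Lemma 5.1.** *For distinct $\pi,\pi'\in\mathcal K$, let $F_N$ act on $\Omega^2$ through $B_\pi$ and $B_{\pi'}$. Let $P_i$ be the operator of averaging over $S(i)$, acting on functions with sum zero. Then $\|P_i\|\le C_0\lambda^i$, where $C_0$ and $\lambda<1$ depend only on $N$.*

*Proof.* Let $f$ be a real unit eigenvector of $P_1$ with eigenvalue $\mu=\pm(1-\delta)$. Then $af$ and $bf$ are within $O(\sqrt\delta)$ of $\pm f$, so $a^2$ and $b^2$ move $f$ by $O(\sqrt\delta)$. By Selberg's theorem and double transitivity, $f$ is within $O(\sqrt\delta)$ of a multiple of $f_0=\mathbf 1_{\rm diagonal}-1/k$. On the other hand,
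$$\frac{|\langle bf_0,f_0\rangle|}{\|f_0\|^2}=\frac{\left|\#\{x:\pi(x)=\pi'(x)\}-1\right|}{k-1}\le\frac12 .$$
Hence $\delta\ge\delta_0(N)>0$.

Now use the recurrence $(q+1)P_1P_i=qP_{i+1}+P_{i-1}$. For $|\mu|\le1-\delta_0$, the roots of $qz^2-(q+1)\mu z+1$ lie in a fixed compact subset of the open unit disc. The claim follows. ∎

Restricting to functions of one coordinate gives, for a random word $u$ of length $i$,
$$\mathbb P(x\cdot_\pi u=y)\le 1/k+C_0\lambda^i.\tag{1}$$
Fix an integer $\ell=O(\log n)$ with $C_0k\lambda^\ell\le n^{-10}$.

**Lemma 5.2.** *Let $\mathcal P\subset\mathcal K$ with $|\mathcal P|\ge n^{10}$. For each $\pi\in\mathcal P$, fix $x_\pi\in\Omega$ and $G_\pi\subset\Omega$. A random word $u$ of length $\ell$ satisfies*
$$\Big|\#\{\pi\in\mathcal P:x_\pi\cdot_\pi u\in G_\pi\}-\sum_{\pi\in\mathcal P}|G_\pi|/k\Big|\le|\mathcal P|/n$$
*with probability at least $1-2n^{-8}$.*

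*Proof.* Put $f_\pi=\mathbf 1_{G_\pi}-|G_\pi|/k$ and $\xi_\pi=f_\pi(x_\pi\cdot_\pi u)$. For $\pi\ne\pi'$, the function $f_\pi\otimes f_{\pi'}$ has sum zero and norm at most $k$. So $|\mathbb E\,\xi_\pi\xi_{\pi'}|\le n^{-10}$ by Lemma 5.1. Therefore $\mathbb E(\sum\xi_\pi)^2\le2n^{-10}|\mathcal P|^2$, and Markov's inequality finishes the proof. ∎

### 5.2. Attaching a handle

Let $e$ be the $a$-edge from $0$ to $\frac12$, and put $h=\lfloor k/50\rfloor$. Form $\Gamma_\pi$ from $B_\pi$ by subdividing $e$ into $2h$ edges labeled $a$. At each of the new vertices $\nu_1,\dots,\nu_{2h-1}$, attach a loop for every other generator. The result is a cover of degree less than $2k$.

Let $\sigma(u)$ denote the exponent sum of $a$ in $u$. A path in $\Gamma_\pi$ starting in $\Omega$ has two evident properties.

- It agrees with the equally labeled path in $B_\pi$ until the latter crosses $e$.
- It can reach $\nu_h$ only if its label has a subword with $|\sigma|=h$.

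Fix $\varepsilon>0$ and a large integer $r=r(\varepsilon)$. Call $x\in\Omega$ *$\pi$-far* if its distance in $B_\pi$ from both endpoints of $e$ exceeds $r$.

**Lemma 5.3.** *Let $x,y$ be $\pi$-far, and read a random word of length $\ell$ from $x$ in $B_\pi$. The path crosses $e$ with probability at most $\varepsilon$. It both crosses $e$ and ends at $y$ with probability at most $\varepsilon/k$.*

*Proof.* Sum over the times at which the path can visit an endpoint of $e$. By (1), the first probability is $O(\ell/k+\lambda^r)$. By (1) and (R), the second is at most
$$4\sum_{r<i<\ell-r}\left(\frac1k+C_0\lambda^i\right)\left(\frac1k+C_0\lambda^{\ell-i}\right)=O\left(\frac\ell{k^2}+\frac{\lambda^r}k+\ell\lambda^\ell\right).$$
Both bounds suffice when $r$ and $n$ are large. ∎

The number of vertices that are not $\pi$-far is at most a constant $R_0=R_0(r)$. So for each $\pi$ there is $R\in[1,R_0+1]$ such that $-(R-1)/2$ is $\pi$-far. Choose $\mathcal K'\subset\mathcal K$ with $|\mathcal K'|\ge k^{k/11}$ on which the same $R$ works, and put $y=-(R-1)/2$. In $\Gamma_\pi$, the word $a^R$ leads from $y$ to $\nu_1$.

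**Proposition 5.4.** *The constant $D$ can be chosen, independently of $\varepsilon$, so that the following holds. Let $\mathcal P\subset\mathcal K'$ with $|\mathcal P|\ge k^{k/20}$, and let $v$ be a random word of length $m\in[2\ell,n]$. With probability at least $1-13\varepsilon$, there are at least $k^{-k/50}|\mathcal P|$ elements $\pi\in\mathcal P$ for which $v$ labels a closed path at $y$ in $\Gamma_\pi$ avoiding $\nu_h$.*

*Proof.* **Step 1: checkpoints.** Let $\sigma_t$ be the value of $\sigma$ on the first $t$ letters of $v$. Put $t_0=0$. Given $t_j$, let $t_{j+1}$ be the first $t\in(t_j,m-2\ell]$ with $|\sigma_t-\sigma_{t_j}|\ge h/4$. If there is none, put $J=j+1$ and $t_J=m-\ell$, and stop.

Then $t_{j+1}\ge t_j+\ell$, and $\sigma_t$ oscillates by less than $h$ on each interval $[t_j,t_{j+1}]$. The checkpoints up to time $t$ depend only on the first $t$ letters.

To bound $J$, extend $v$ to an infinite random reduced word $s_1s_2\cdots$. We have $\mathbb E(\sigma(s_{t+1})\mid s_t)=\sigma(s_t)/q$. Hence $M_0=0$, $M_t=\sigma_t+\sigma(s_t)/(q-1)$ is a martingale. Its increments are at most $2$ in absolute value, and $|M_t-\sigma_t|\le\frac12$.

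Put $T=\lfloor h^2/200\rfloor$. By Kolmogorov's maximal inequality, each successive displacement of $\sigma_t$ by $h/4$ takes more than $T$ steps with conditional probability at least $1/2$. Since $n/T\to\infty$, comparison with a binomial variable shows that, with probability $1-o(1)$,
$$J\le 4n/T+2=O(D^{-3}k\log k).$$
Fix $D$ so large that this implies $(3/4)^{J+1}\ge k^{-k/100}$.

**Step 2: discarding covers.** Let $\gamma_\pi(t)$ be the vertex of $\Gamma_\pi$ reached from $y$ after $t$ letters of $v$. Put $\mathcal P_0=\mathcal P$, and define
$$\mathcal Q_j=\{\pi\in\mathcal P_j:\gamma_\pi(t)\in\Omega\text{ for }t_j\le t\le t_j+\ell\},$$
$$\mathcal P_{j+1}=\{\pi\in\mathcal Q_j:\gamma_\pi(t_{j+1})\text{ is a $\pi$-far vertex of }\Omega\}.$$
The set $\mathcal P_j$ depends only on the first $t_j$ letters. For $\pi\in\mathcal P_j$, the path avoids $\nu_h$ up to time $t_j$. By Lemma 5.3 and Markov's inequality, $|\mathcal Q_0|\ge\frac34|\mathcal P_0|$ with probability at least $1-4\varepsilon$.

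Fix integers $t\ge 0$ and $t'$ with $t+\ell\le t'\le m-\ell$. Let $u$ be the subword of $v$ in positions $t+1,\dots,t+\ell$, and condition on all other letters. This determines whether $t$ is a checkpoint $t_j$. If it is, it also determines $\mathcal P_j$ and the vertices $x_\pi=\gamma_\pi(t)$.

For $x\in\Omega$, consider the path in $\Gamma_\pi$ that is at $x$ at time $t+\ell$ and then continues reading $v$. Let $G_\pi$ be the set of those $x$ for which this path is at a $\pi$-far vertex at time $t'$ and stays in $\Omega$ during $[t',t'+\ell]$. These sets are also determined by the conditioning. Words act bijectively on vertices, and each letter moves at most one vertex of $\Omega$ into the handle. Hence
$$|G_\pi|\ge k-2h-R_0-\ell\ge0.95k.$$

Apply Lemma 5.2, (R), and a union bound over $(t,t')$. With probability $1-o(1)$, for every such pair with $t=t_j$ and $|\mathcal P_j|\ge n^{10}$, at most $0.06|\mathcal P_j|$ elements of $\mathcal P_j$ have $x_\pi\cdot_\pi u\notin G_\pi$.

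Take $t'=t_{j+1}$. If $\pi\in\mathcal Q_j$ and $x_\pi\cdot_\pi u\in G_\pi$, then $\pi\in\mathcal Q_{j+1}$. So the inequality $|\mathcal Q_j|\ge\frac34|\mathcal P_j|$ implies
$$|\mathcal Q_{j+1}|\ge|\mathcal Q_j|-0.06|\mathcal P_j|\ge\tfrac34|\mathcal Q_j|\ge\tfrac34|\mathcal P_{j+1}|.$$
By induction, for all $j\le J$,
$$|\mathcal P_j|\ge|\mathcal Q_j|\ge(3/4)^{j+1}|\mathcal P|\ge k^{-k/100}|\mathcal P|\ge n^{10}.$$

**Step 3: closing the path.** Condition on the first $m-\ell$ letters, and read the last $\ell$ letters in $B_\pi$ from $\gamma_\pi(t_J)$, for each $\pi\in\mathcal P_J$. By Lemma 5.2 with $G_\pi=\{y\}$ and (R), with probability $1-o(1)$ at least $|\mathcal P_J|/(2k)$ of these paths end at $y$.

By Lemma 5.3 and (R), the expected number that both end at $y$ and cross $e$ is at most $2\varepsilon|\mathcal P_J|/k$. This number exceeds $|\mathcal P_J|/(4k)$ with probability at most $8\varepsilon$. Otherwise at least $|\mathcal P_J|/(4k)\ge k^{-k/50}|\mathcal P|$ covers have the required property. The total probability of failure is at most $12\varepsilon+o(1)$. ∎

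### 5.3. Crossing an edge exactly once

Put $m_0=3h^2$. A *peak* is a reduced word $a^Rz_1bz_2a^{-R}$ of length at most $m_0$ such that

- $\sigma(z_1)=h-1=-\sigma(z_2)$, and
- every prefix of $z_1bz_2$ other than $z_1$ and $z_1b$ satisfies $0\le\sigma<h-1$.

In every $\Gamma_\pi$, a peak labels a closed path at $y$ that crosses the $b$-loop at $\nu_h$ exactly once.

**Lemma 5.5.** *Let $W$ count the $t\in[2\ell,n-2\ell-m_0]$ such that a peak begins immediately after the $t$-th letter of $w_n$. Then $W/\mathbb EW\to1$ in probability.*

*Proof.* Let $\alpha$ be the probability that a peak begins at a given place. We first bound $\alpha$ from below.

The variables $\sigma(s_t)$ have variance $1/N$ and correlations $q^{-j}$ at distance $j$. So the central limit theorem for finite Markov chains applies to $\sigma_t$, with asymptotic variance $1/(N-1)>0$. Thus a proportion at least $c>0$ of the words in $S(2h^2)$ have $\sigma\ge h$ on their first half and $\sigma\le-h$ on their second half.

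Take such a word, and let $\sigma^*$ be the maximum of $\sigma$ over its prefixes. Insert $aba^{-1}b^{\pm1}$ where this maximum is first attained, choosing the sign to keep the word reduced. Before the insertion, replace the last letter $a$ rising from level $\sigma^*+1-h$ by $a^R$. After the insertion, replace the first letter $a^{-1}$ falling to that level by $a^{-R}$.

The new word has length $2h^2+2R+2\le m_0$ and contains a peak. The global maximum of $\sigma$ identifies this peak, so the original word can be recovered. Hence $m_0\alpha\ge cq^{-2R-2}$. Since $R\le R_0+1$ and $m_0=o(n)$, we get $\mathbb EW\sim n\alpha\to\infty$.

An occurrence of a peak is an excursion of $\sigma_t$ strictly above its initial level, of height exactly $R+h-1$. Overlapping excursions are nested, and distinct nested excursions have different heights. So distinct occurrences of peaks are disjoint.

By (R), peaks therefore begin at two given places with probability at most $2\alpha^2$. If the places are more than $2m_0$ apart, this probability is $(1+o(1))\alpha^2$, because the chain of letters is mixing. Thus
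$$\operatorname{Var}W\le\mathbb EW+O(nm_0\alpha^2)+o(n^2\alpha^2)=o\left((\mathbb EW)^2\right),$$
and the lemma follows. ∎

*Proof of Theorem 1.2.* Only the upper bound remains. Condition on an occurrence of a particular peak $z$ at a place counted by $W$, and write $w_n=v_1zv_2$.

Apply Proposition 5.4 to $v_1$ with $\mathcal P=\mathcal K'$. On success at least $k^{k/11-k/50}\ge k^{k/20}$ covers remain, and we apply the proposition to $v_2$ with these covers. Call the occurrence *bad* if either application fails. By (R), this has conditional probability at most $52\varepsilon$.

The expected number of bad occurrences is thus at most $52\varepsilon\,\mathbb EW$. By Markov's inequality and Lemma 5.5, with probability at least $1-104\varepsilon-o(1)$ some occurrence is not bad.

In that case $w_n$ labels a closed path in some $\Gamma_\pi$ that crosses the $b$-loop at $\nu_h$ exactly once. Lemma 2.1 gives
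$$d_{prim}(w_n)<2k\le4D(n/\log n)^{1/3}.$$
Since $D$ does not depend on $\varepsilon$, the theorem follows. ∎

## 6. Non-filling lifts of closed geodesics

We now prove Theorem 1.3. Constants in this section depend on $(\Sigma,\rho)$.

### 6.1. The upper bound

Choose two disjoint simple geodesics $\alpha_1,\alpha_2$ whose union has connected complement. We take closed curves if $\Sigma$ is closed, and proper arcs otherwise. They define a map $\Sigma\to R_2$ that is surjective on fundamental groups.

A geodesic $\gamma$ that is simple or misses $\alpha_1\cup\alpha_2$ is already non-filling. For any other $\gamma$ of length at most $L$, the crossings with $\alpha_1\cup\alpha_2$ spell a closed path of length $O(L)$ in $R_2$. Pull back the cover given by Theorem 4.4.

We obtain a connected cover of $\Sigma$ of degree $O(L^{1/3})$ in which a closed lift of $\gamma$ misses a lift of some $\alpha_i$. This lift of $\alpha_i$ is non-separating, because its dual edge is. So it cannot lie in a disc or a peripheral annulus, and the lift of $\gamma$ is non-filling.

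### 6.2. The lower bound

Suppose first that $\partial\Sigma\ne\emptyset$. By [GK, §9.2], a cover to which $\gamma$ has a closed non-filling lift has degree at least $d_{fill}(\gamma)$, computed in the free group $\pi_1(\Sigma)$. Hyperbolic length is at most a constant times word length, so Theorem 1.1 applies.

Now let $\Sigma=G\backslash\mathbb H^2$ be closed. Choose $\eta\in G$ representing a filling geodesic, and let $I$ be a fundamental segment of its axis. Every complete geodesic of $\Sigma$ crosses this filling geodesic transversally. By compactness of the unit tangent bundle, there is $\theta>0$ such that every geodesic of $\mathbb H^2$ crosses a $G$-translate of $I$ at angle at least $\theta$.

Choose disjoint closed intervals $U^\pm$ around the fixed points $\eta^\pm$. Take them so small that every geodesic from $U^-$ to $U^+$ crosses every geodesic meeting $I$ at angle at least $\theta$.

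Let $S$ be a finite generating set of $G$ containing $1$ and $\eta$. The elements $g_s=\eta^Ms\eta^M$, $s\in S$, also generate $G$. Since $G$ is discrete and torsion-free, $s\eta^+\ne\eta^-$. So for large $M$, each $g_s$ maps the complement of $U^-$ into $U^+$. The axis of every nonempty positive word in the $g_s$ then joins $U^-$ to $U^+$.

For a subgroup $H$ of index at most $d$, right multiplication by a random $g_s$ defines an irreducible doubly stochastic chain on $H\backslash G$. There are $e^{O(d\log d)}$ such subgroups. By Lemma 2.3, some positive word $g$ of length $O(d^3\log d)$ has a prefix in every coset of every such subgroup.

Fix such an $H$ and a geodesic $\beta$ of $\mathbb H^2$. Choose $x\in G$ such that $x^{-1}\beta$ meets $I$ at angle at least $\theta$. Write $x=x'u$, where $x'\in H$ and $u$ is a prefix of $g$. The element $u^{-1}gu$ is a positive word, so its axis crosses $x^{-1}\beta$. Hence the axis of $g$ crosses $(x')^{-1}\beta$.

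Thus the image of the axis of $g$ in $H\backslash\mathbb H^2$ crosses every closed geodesic transversally. The primitive closed geodesic of $\Sigma$ with this axis therefore has no non-filling closed lift to a cover of degree at most $d$. Its length is $O(d^3\log d)$, and taking $d=\lfloor c(L/\log L)^{1/3}\rfloor$ completes the proof. ∎
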